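# A Short Proof of Saito's Comparison Theorem for Mixed Hodge Complexes

Claude

*Autonomous unpublished manuscript*

Deligne [6] obtained the mixed Hodge structure on the cohomology of a complex algebraic variety from logarithmic forms on a simplicial resolution. Du Bois [7] showed that the filtered complex behind this construction is defined on the variety itself. Saito's mixed Hodge modules [11], [12] give a second construction, in which no simplicial resolution appears.

To compare the two, Saito [13] introduced a triangulated category $D^b_{\mathcal H}(X,A)_{\mathcal D}$ of mixed Hodge $\mathcal D$-complexes on a variety $X$, where $A$ is a subfield of $\mathbb R$. We abbreviate it to $D_H(X)$. Let $D\subset X$ be closed, with complement $j:U\to X$. Logarithmic forms on a resolution define an object $\mathrm{DR}^{-1}(\mathcal C^H_{X\langle D\rangle}A)$ of $D_H(X)$, which is the Du Bois complex together with its weight filtration and $A$-structure. The main results of [13] are the following.

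**0.1. Theorem** (Saito). *There is a natural functor $\varepsilon:D^b\mathrm{MHM}(X,A)\to D_H(X)$, and $\varepsilon f_*\cong f_*\varepsilon$ for every proper morphism $f$.*

**0.2. Theorem** (Saito). *There is a natural isomorphism $\mathrm{DR}^{-1}(\mathcal C^H_{X\langle D\rangle}A)\cong\varepsilon(j_*A^H_U)$ in $D_H(X)$.*

We prove both, including the relative version [13, 4.2] of (0.2). The isomorphism in (0.2) is natural in the sense that it depends on no choice, and it is the identity on the underlying complex $Rj_*A_U$.

The difficulty is that $D_H(X)$ is obtained by inverting maps which need not be quasi-isomorphisms on $\mathrm{Gr}^W$, so its morphisms are hard to control. The proof in [13] therefore works with the complexes themselves. It uses a bifiltered realization functor, a long computation with homotopies, and décalage on complexes with up to four compatible filtrations ([13, 2.3–2.9] and the appendix). We know of no other proof of (0.2). Tubach [15] has observed that $h$-descent quickly gives one consequence, the agreement of the two mixed Hodge structures on cohomology, but that remark does not compare the complexes on $X$.

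Our proof rests on one observation. If a mixed Hodge complex is acyclic, then each inclusion $W_k\to W_{k+1}$ is zero in the derived category, because pure Hodge modules are semisimple. This gives a formula for the morphisms into a pure complex, and the formula gives the next theorem. Here $\mathrm{MHW}(X)\supset\mathrm{MHM}(X)$ is the category of all successive extensions of pure Hodge modules, ordered by weight; see (1.1).

**0.3. Theorem.** *The objects of $D_H(X)$ whose underlying $A$-complex is perverse form the heart of a bounded $t$-structure, and $H^0$ is an equivalence from this heart to $\mathrm{MHW}(X)$.*

Then $\varepsilon$ is the ordinary realization functor of a $t$-structure, and (0.1) and (0.2) both come from the standard lemma (3.2) which defines that functor. The bifiltered realization, the homotopy computation and the theory of compatible filtrations are not needed.

The geometry is not new. The filtration by affine strata and the reduction of the normal crossing case to products are taken from [13], and the resolution argument is that of [9] and [13, 3.2]. Lemma (3.2) is that of [2, 3.1.8]. The formal passage from semisimple generators to a $t$-structure is known; see [2, 1.3.13–14] and [3, 1.2.1]. Truncations of mixed Hodge complexes are constructed by hand in [13, 2.9]. When $X$ is a point, morphisms are computed in [13, 2.10] and [4]. Our contribution is the formula (2.2) over an arbitrary base and its use. From [13] we use definitions, but no results.

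In §1 we recall the definitions, and in §2 we prove (0.3). Theorem (0.1) is proved in §3. Geometric complexes are treated in §4, and (0.2) in §5.

Varieties are separated schemes of finite type over $\mathbb C$. Sheaves of vector spaces are taken in the classical topology, and $A$ is mostly omitted from the notation.

## 1. Mixed Hodge Complexes

**1.1.** An object of $\mathrm{MF}(X)$ consists of a holonomic right $\mathcal D$-module with a good filtration $F$, together with an $A$-perverse sheaf whose complexification is identified with the de Rham complex. On a singular variety, $\mathcal D$-modules are defined by local embeddings [11, 2.1]. Let $\mathrm{MH}(X,k)\subset\mathrm{MF}(X)$ be the category of polarizable Hodge modules of weight $k$. Let $\mathrm{MHW}(X)$ be the category of objects of $\mathrm{MF}(X)$ with a finite increasing filtration $W$ such that $\mathrm{Gr}^W_k\in\mathrm{MH}(X,k)$. We use the following facts.

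(a) $\mathrm{MH}(X,k)$ is semisimple. $\mathrm{MHW}(X)$ is abelian, its morphisms are strict for $F$ and for $W$, and kernels and cokernels carry the induced filtrations [11, 5.1.14, 5.2.13]. $\mathrm{MHM}(X)$ is a full abelian subcategory containing every $\mathrm{MH}(X,k)$ [12, 3.27, §4].

(b) The categories $D^b\mathrm{MHM}$ carry functors $f_*,f_!,f^*,f^!,\boxtimes$ with the usual adjunctions and compatibilities. They lift the functors on constructible complexes along the conservative functor $\mathrm{rat}$. If $f$ is proper and $P\in\mathrm{MH}(X,k)$, then $f_*P\cong\bigoplus_i(H^if_*P)[-i]$, and $H^if_*P$ is pure of weight $k+i$ [12, §4].

(c) If $f$ is projective and $N\in\mathrm{MHM}(X)$, the direct image of the filtered $\mathcal D$-module of $N$ is strict, and its $i$-th cohomology underlies $H^if_*N$ [12, 2.14, 4.3].

(d) The functor $f_*$ is defined as follows ([12, 4.3], after [1, §3]; see also [14, 2.4]). Fix a finite affine open covering of $X$, and let $u_I$ be the inclusions of the intersections. Let $\mathcal P\subset\mathrm{MHM}(X)$ consist of the $M$ with $H^i(fu_I)_*u_I^*M=0$ for all $I$ and all $i\ne0$. Every bounded complex has a bounded left resolution by objects of $\mathcal P$, so $D^b\mathrm{MHM}(X)$ is the localization of $C^b(\mathcal P)$ at the quasi-isomorphisms. For $M\in C^b(\mathcal P)$, let $M\to\check CM$ be the Čech resolution, whose terms are sums of the $u_{I*}u_I^*M^q$. Then $f_*M$ is obtained by applying $H^0f_*$ to each term of $\check CM$.

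**1.2.** We first work without weights. Consider systems $K=(K_{\mathcal D},K_A,K_{\mathbb C};\alpha_{\mathcal D},\alpha_A)$. Here $K_{\mathcal D}$ is a bounded holonomic complex of filtered $\mathcal D$-modules, and $K_A$, $K_{\mathbb C}$ are bounded complexes of sheaves of vector spaces over $A$, $\mathbb C$. For $\Lambda=\mathcal D,A$, the map $\alpha_\Lambda:K_{\Lambda,\mathbb C}\to K_{\mathbb C}$ is a quasi-isomorphism, where $K_{\mathcal D,\mathbb C}=\mathrm{DR}\,K_{\mathcal D}$ and $K_{A,\mathbb C}=K_A\otimes_A\mathbb C$. Put

$$\mathrm{Hom}^\bullet(K,L)=\mathrm{Cone}\Big(\bigoplus_{\Lambda=\mathcal D,A,\mathbb C}\mathrm{Hom}^\bullet(K_\Lambda,L_\Lambda)\to\bigoplus_{\Lambda=\mathcal D,A}\mathrm{Hom}^\bullet(K_{\Lambda,\mathbb C},L_{\mathbb C})\Big)[-1],\tag{1.2.1}$$

where the arrow is $u\mapsto(\alpha_\Lambda u_\Lambda-u_{\mathbb C}\alpha_\Lambda)_\Lambda$. Thus a cycle of degree $0$ consists of three chain maps and two homotopies. We get a dg category in which shifts and cones are formed componentwise. Let $T(X)$ be the quotient of its homotopy category by the objects with $K_{\mathcal D}$ filtered acyclic. The maps inverted in this way are called quasi-isomorphisms.

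Taking the cohomology of $K_{\mathcal D}$ and the perverse cohomology of $K_A$ gives $H^iK\in\mathrm{MF}(X)$. We call $K$ *strict* if all $H^iF_pK_{\mathcal D}\to H^iK_{\mathcal D}$ are injective. We call it *concentrated in degree* $0$ if moreover $H^iK=0$ for $i\neq0$. A morphism between strict objects is invertible in $T(X)$ if it induces isomorphisms in $\mathrm{MF}(X)$ on all $H^i$.

For a proper morphism $f$, the direct image $f_*$ is the dg functor computed on each component with truncated Godement resolutions. It is exact on the level of complexes. The direct image of filtered $\mathcal D$-modules is compatible with composition, and with the functor $\mathrm{DR}^{-1}=-\otimes_{\mathcal O}\mathcal D$ on filtered differential complexes, through natural filtered quasi-isomorphisms [11, 2.3].

**1.3. Lemma.** *For $K,L\in T(X)$ there is an exact sequence*

$$\mathrm{Hom}(K_{\mathbb C},L_{\mathbb C}[-1])\to\mathrm{Hom}_T(K,L)\to\mathrm{Hom}(K_{\mathcal D},L_{\mathcal D})\oplus\mathrm{Hom}(K_A,L_A)\to\mathrm{Hom}(K_{\mathbb C},L_{\mathbb C}),$$

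*where the unlabelled groups are taken in the (filtered) derived categories. The objects concentrated in degree $0$ have no negative extensions, and $H^0$ identifies their category with $\mathrm{MF}(X)$.*

*Proof.* Take the cohomology sequence of (1.2.1) for $(K,L')$, and pass to the limit over the quasi-isomorphisms $L\to L'$. Every quasi-isomorphism $s:L_\Lambda\to N$ (filtered if $\Lambda=\mathcal D$) is a component of some $L\to L'$. Indeed, for $\Lambda=\mathbb C$ we compose the $\alpha$'s with $s$. Otherwise we replace $L_\Lambda$ by $N$, and $L_{\mathbb C}$ by the homotopy push-out of $N_{\mathbb C}\leftarrow L_{\Lambda,\mathbb C}\to L_{\mathbb C}$. So the limits are the Hom groups of the derived categories. Cancelling one copy of $\mathrm{Hom}(K_{\mathbb C},L_{\mathbb C})$ gives the sequence.

If $K$ is concentrated in degree $0$, truncation shows that $K_{\mathcal D}$ is isomorphic to a single filtered module. Filtered modules and perverse sheaves embed fully in these derived categories, without negative extensions. This gives the vanishing and the full faithfulness of $H^0$. For essential surjectivity, write the comparison isomorphism of an object of $\mathrm{MF}(X)$ as a fraction $\mathrm{DR}\,K_{\mathcal D}\to K_{\mathbb C}\leftarrow K_A\otimes\mathbb C$. ∎

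**1.4. Definition** ([13, 2.1–2.2]). A system $K$ is *pure of weight* $k$ if it is isomorphic in $T(X)$ to $\bigoplus_iP^i[-i]$ with $P^i\in\mathrm{MH}(X,k+i)$. By (1.3), this is equivalent to the formulation in [13] by compatible splittings of the three components.

A *mixed Hodge complex* is a system with a finite increasing filtration $W$ on each component, such that the $\alpha_\Lambda$ are filtered quasi-isomorphisms and each $\mathrm{Gr}^W_kK$ is pure of weight $k$. A pure complex of weight $k$ is regarded as mixed by putting $W_{k-1}K=0$ and $W_kK=K$.

Let $W_m\mathrm{Hom}^\bullet(K,L)$ consist of the elements sending $W_k$ into $W_{k+m}$ for all $k$. A morphism is a cycle in $W_0\mathrm{Hom}^0$. It is null-homotopic if it is the boundary of an element of $W_1\mathrm{Hom}^{-1}$. So in the homotopy category $K_H(X)$ we have

$$\mathrm{Hom}_{K_H}(K,L)=\mathrm{Im}\big(H^0W_0\mathrm{Hom}^\bullet(K,L)\to H^0W_1\mathrm{Hom}^\bullet(K,L)\big).\tag{1.4.1}$$

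This is $H^0$ of the subcomplex with terms $\{u\in W_{-i}\mathrm{Hom}^i: du\in W_{-i-1}\}$. These subcomplexes are closed under composition, so they define a dg category. It has shifts and cones, given by

$$W_k(K[1])=(W_{k-1}K)[1],\qquad W_k\mathrm{Cone}(K\to L)=\mathrm{Cone}(W_{k-1}K\to W_kL).$$

The cone is a mixed Hodge complex, since its $\mathrm{Gr}^W_k$ is $(\mathrm{Gr}^W_{k-1}K)[1]\oplus\mathrm{Gr}^W_kL$. Hence $K_H(X)$ is triangulated.

A complex is *weakly acyclic* if $K_A$ is acyclic. The category $D_H(X)$ is the quotient of $K_H(X)$ by the weakly acyclic complexes, and the maps inverted are called weak quasi-isomorphisms.

We give $H^iK$ the filtration $W_{l+i}H^iK=\mathrm{Im}(H^iW_lK\to H^iK)$.

**1.5. Lemma.** *Let $K$ be a mixed Hodge complex, and write $W_k=W_kK$. Then $W_k$ is strict, and $H^iW_k$ is an object of $\mathrm{MHW}(X)$ of weights $\le k+i$. The kernel of $H^iW_k\to H^iW_{k+1}$ is pure of weight $k+i$.*

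*Proof.* We use induction on $k$. The connecting map $\partial^i:H^i\mathrm{Gr}^W_kK\to H^{i+1}W_{k-1}$ goes from an object pure of weight $k+i$ to one of weights $\le k+i$. So it preserves $W$, and it is strict for $F$ by (1.1a). The cohomology sequence of $F_pW_{k-1}\to F_pW_k\to F_p\mathrm{Gr}^W_kK$ therefore gives

$$0\to F_p\mathrm{Coker}\,\partial^{i-1}\to H^iF_pW_k\to F_p\mathrm{Ker}\,\partial^i\to0 .$$

Comparing with the same sequence without $F_p$, we see that $W_k$ is strict. We also see that $H^iW_k$ is an $F$-strict extension of $\mathrm{Ker}\,\partial^i$, which is pure of weight $k+i$, by $\mathrm{Coker}\,\partial^{i-1}$, which has smaller weights. Finally, the kernel in the statement is a quotient of $H^{i-1}\mathrm{Gr}^W_{k+1}K$. ∎

Thus $H^0:D_H(X)\to\mathrm{MHW}(X)$ is a cohomological functor, exactness being checked on perverse sheaves. A weakly acyclic complex is strict with zero cohomology, so it is zero in $T(X)$. Hence forgetting $W$ defines a triangulated functor $\omega:D_H(X)\to T(X)$.

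## 2. The $t$-Structure

In this section we compute the morphisms into a pure complex and deduce (0.3).

**2.1. Lemma.** *If $K$ is weakly acyclic, then $W_k\to W_{k+1}$ and $K/W_k\to K/W_{k+1}$ are zero in $T(X)$.*

*Proof.* The image of $H^iW_k$ in $H^iW_{k+1}$ has weights $\le k+i$. The kernels of the later maps $H^iW_l\to H^iW_{l+1}$, $l>k$, have weights $>k+i$. So this image injects into $H^iK=0$. Hence the connecting morphism

$$\partial:(\mathrm{Gr}^W_{k+1}K)[-1]\to W_k$$

is surjective on cohomology. Its source is isomorphic to $\bigoplus P^i[-i]$ with $P^i$ semisimple. Choose a complement $S^i\subset P^i$ to the kernel of $P^i\to H^iW_k$. Then $S^i\to H^iW_k$ is an isomorphism in $\mathrm{MHW}(X)$. As $W_k$ is strict, $\bigoplus S^i[-i]\to W_k$ is an isomorphism in $T(X)$.

So $\partial$ has a section, and the next arrow $W_k\to W_{k+1}$ of the triangle is zero. Since $K\cong0$ in $T(X)$, the second map of the statement is isomorphic to the shift of the first. ∎

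**2.2. Proposition.** *For a mixed Hodge complex $K$ and a pure complex $Q$ of weight $q$,*

$$\mathrm{Hom}_{D_H}(K,Q)=\mathrm{Im}\big(\mathrm{Hom}_T(K/W_{q-1},Q)\to\mathrm{Hom}_T(K/W_{q-2},Q)\big).$$

*In particular, if $P$ is a pure complex of weight $p$, then*

$$\mathrm{Hom}_{D_H}(P,Q)=\begin{cases}\mathrm{Hom}_T(P,Q)\ \text{ (via }\omega)&\text{if }p\ge q,\\0&\text{if }p<q.\end{cases}\tag{2.2.1}$$

*Proof.* Let $Q\to Q'$ run through the filtered category of quasi-isomorphisms in the homotopy category of (1.2). Each $Q'$ is pure of weight $q$. The functor

$$h(K)=\varinjlim_{Q'}\mathrm{Hom}_{K_H}(K,Q')$$

is cohomological on $K_H(X)$. We have $W_m\mathrm{Hom}^\bullet(K,Q')=\mathrm{Hom}^\bullet(K/W_{q-1-m},Q')$, so by (1.4.1) the group $h(K)$ is the image in the statement. By (2.1), $h$ vanishes on weakly acyclic complexes, and therefore it inverts weak quasi-isomorphisms. Let $K'\to K$ run through the weak quasi-isomorphisms. Since each $Q\to Q'$ is invertible in $D_H(X)$,

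$$\mathrm{Hom}_{D_H}(K,Q)=\varinjlim_{Q'}\varinjlim_{K'}\mathrm{Hom}_{K_H}(K',Q')=\varinjlim_{K'}h(K')=h(K).\qquad∎$$

**2.3. Proof of (0.3).** By (1.3), a Hodge module of weight $k$ gives a pure complex of weight $k$. Let $\mathcal S\subset D_H(X)$ be the full subcategory of finite direct sums of such objects, of all weights. By (2.2.1) and (1.3), $\mathcal S$ has no negative extensions, and $H^0:\mathcal S\to\mathrm{MHW}(X)$ is fully faithful. (A map from weight $p$ to weight $q$ preserves $W$ automatically if $p\ge q$, and only when it is zero if $p<q$.) In particular $\mathcal S$ is semisimple.

*The $t$-structure.* The cone of $W_{k-1}K\to W_kK$ is weakly quasi-isomorphic to $\mathrm{Gr}^W_kK$, and the latter splits in $D_H(X)$ by (2.2.1). So every object is a successive extension of shifts of objects of $\mathcal S$.

Consider a triangle $P[a]\to K\to Q[b]\to P[a+1]$ with $P,Q\in\mathcal S$ and $a<b$. Its last arrow is zero if $b>a+1$, and it is a direct sum of an isomorphism and a zero map if $b=a+1$. In both cases $K\cong P'[a]\oplus Q'[b]$ with $P',Q'\in\mathcal S$. By the octahedral axiom, we can thus reorder any successive extension so that the shifts decrease. As there are no negative extensions, the closure $\mathcal H$ of $\mathcal S$ under extensions is the heart of a bounded $t$-structure.

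On $\mathcal H$, the functor $H^0$ is exact and kills no nonzero object, and $H^i=0$ for $i\ne0$. So $\mathcal H$ consists exactly of the $K$ with $K_A$ perverse.

*Full faithfulness.* Let $Q\to K\to P$ be an extension in $\mathcal H$ of pure Hodge modules, with class $e:P\to Q[1]$. If it splits in $\mathrm{MHW}(X)$, then $\omega K\to\omega P$ has a section by (1.3). Then $\omega e=0$, and $e=0$ by (2.2.1). So on $\mathcal S$, the exact functor $H^0:\mathcal H\to\mathrm{MHW}(X)$ is bijective on $\mathrm{Hom}$ and injective on $\mathrm{Ext}^1$. By the five lemma, this pair of properties passes to extensions in either variable.

*Essential surjectivity.* Given $M\in\mathrm{MHW}(X)$, we construct $K$ such that

$$W_kK\text{ is concentrated in degree }0,\qquad H^0W_kK=W_kM,\tag{2.3.1}$$

and $W_kK=0$ whenever $W_kM=0$. Let $q$ be the lowest weight of $M$. By induction on the number of weights, we have such a complex $K''$ for $M/W_qM$. By (1.3), the projection is a morphism $M\to K''$ in $T(X)$. Complete it to a triangle $Q\to M\to K''\to Q[1]$. The projection is strictly surjective for $F$, so $Q$ is concentrated in degree $0$ and $H^0Q=W_qM$.

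After replacing $Q$ by a quasi-isomorphic system, the map $K''[-1]\to Q$ is represented by a cycle of (1.2.1). Let $K$ be its cone, so that $Q\subset K$ and $K/Q=K''$. Define $W_kK$ to be the inverse image of $W_kK''$ for $k\ge q$, and $0$ for $k<q$. This $K$ has the required properties. ∎

## 3. Realization and Direct Images

In this section we prove (0.1).

**3.1.** A dg category with shifts and cones defines a stable $\infty$-category [8], and Verdier quotients lift to stable $\infty$-categories [10, I.3.3]. So $T(X)$ and $D_H(X)$ are homotopy categories of stable $\infty$-categories, and the functors induced by dg functors lift to exact functors. We use this only to have functorial cones.

Let $\mathbf C$ be a stable $\infty$-category. Let $\mathcal A$ be a full additive subcategory of its homotopy category with $\mathrm{Hom}(M,N[i])=0$ for $M,N\in\mathcal A$ and $i<0$. A *filtered object* is a diagram $\cdots\to G^{i+1}K\to G^iK\to\cdots$ in $\mathbf C$ which is zero for $i\gg0$ and constant with value $K$ for $i\ll0$. We call it *cellular* if $(\mathrm{Gr}^i_GK)[i]\in\mathcal A$ for all $i$. The connecting maps then make these objects into a bounded complex in $\mathcal A$.

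**3.2. Lemma** (cf. [2, 3.1.8]). *This construction is an equivalence from the homotopy category of cellular objects to the category $C^b(\mathcal A)$ of complexes and chain maps.*

*Proof.* Let $K,L$ be cellular, with complexes $M,N$. Shifting the filtration of $L$ by $p=0,1,2,\dots$ gives a finite filtration on the spectrum of filtered maps from $K$ to $L$. Its graded pieces are $\prod_a\mathrm{map}(\mathrm{Gr}^aK,\mathrm{Gr}^{a+p}L)$. Indeed, by dévissage we may assume that $K$ has a single graded piece $\mathrm{Gr}^aK$, and then filtered maps to $L$ are just maps $\mathrm{Gr}^aK\to G^aL$. The resulting spectral sequence has

$$E_1^{p,q}=\prod_a\mathrm{Hom}(M^a,N^{a+p}[q])\qquad(p\ge0),$$

which is zero for $q<0$. So the group of filtered morphisms is $\mathrm{Ker}(E_1^{0,0}\to E_1^{1,0})$, which is the group of chain maps $M\to N$.

Now let $M$ be a complex in degrees $\ge a$. By induction on the length, the subcomplex $M^{>a}$ comes from a cellular $K'$. The differential is a chain map $M^a[-a-1]\to M^{>a}$, and so it gives a map $M^a[-a-1]\to K'$. Take its cone as $G^aK$, and put $G^iK=G^iK'$ for $i>a$. The complex of this cellular object is isomorphic to $M$. ∎

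**3.3.** Apply (3.2) to $\mathcal A=\mathrm{MHM}(X)$, which is a full subcategory of the heart of $D_H(X)$ by (0.3). For a complex $M$, let $\varepsilon M$ be the corresponding cellular object with its filtration forgotten. Thus

$$\text{every cellular object }K\text{ with complex }M\text{ satisfies }K\cong\varepsilon M,\text{ functorially in }K.\tag{3.3.1}$$

The spectral sequence of $G$ gives $H^i\varepsilon M=H^iM$. So $\varepsilon$ inverts quasi-isomorphisms and defines

$$\varepsilon:D^b\mathrm{MHM}(X)\to D_H(X).$$

It is triangulated, as in [2, 3.1.10]: the cone of a chain map is realized by the cone of the filtered map, with the filtration of the source shifted by one.

*Remark.* The forgetful functors preserve cellular objects. Hence $(\varepsilon M)_A=\mathrm{rat}\,M$, and $(\varepsilon M)_{\mathcal D}$ is the complex of filtered $\mathcal D$-modules underlying $M$. The object attached to $M$ in [13, 2.7] carries by construction a functorial cellular filtration with complex $M$. So by (3.3.1) our $\varepsilon$ agrees with Saito's.

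**3.4. Proposition.** *Let $f:X\to Y$ be proper. Then $f_*$ preserves pure complexes of each weight, and so induces $f_*:D_H(X)\to D_H(Y)$. There is a natural isomorphism $f_*\varepsilon\cong\varepsilon f_*$.*

*Proof.* Call $N\in\mathrm{MHM}(X)$ *special* if $H^if_*N=0$ for $i\neq0$, and $N$ is a finite sum of objects $u_*N_0$, where $u:U_0\to X$ is the inclusion of an affine open subset. We claim that $f_*\omega N\in T(Y)$ is then concentrated in degree $0$, with cohomology $\omega H^0f_*N$.

We may assume $N=u_*N_0$. By Chow's lemma [5, 2.6], the closure of $U_0$ has a blow-up $X'$, with centre disjoint from $U_0$, which is projective over $Y$. Let $g:X'\to X$ and $u':U_0\to X'$ be the natural maps. As $u'$ is affine, $N'=u'_*N_0$ is a mixed Hodge module, and $g_*N'=N$. The claim follows from (1.1c) applied to $g$ and to $fg$. The identification is the identity on perverse sheaves, and hence is functorial in $N$.

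Let $M\in C^b(\mathcal P)$, in the notation of (1.1d). The terms of $\check CM$ are special. So $f_*$ takes the cellular object of $T(X)$ with complex $\omega\check CM$ to a cellular object with complex $\omega H^0f_*\check CM$. By (1.3), Lemma (3.2) applies to $\mathrm{MF}(Y)\subset T(Y)$, and it gives

$$f_*\omega\varepsilon M\cong f_*\omega\varepsilon(\check CM)\cong\omega\varepsilon(H^0f_*\check CM)=\omega\varepsilon f_*M.\tag{3.4.1}$$

This is functorial on $C^b(\mathcal P)$, and hence on $D^b\mathrm{MHM}(X)$. It does not depend on the covering, as one sees by passing to the union of two coverings.

Apply (3.4.1) to a pure Hodge module. By (1.1b), $f_*$ preserves pure complexes and their weights. Since $f_*$ commutes with $\mathrm{Gr}^W$ and preserves weak acyclicity, it acts on mixed Hodge complexes and on $D_H$.

We can now repeat (3.4.1) without $\omega$, provided that $H^0f_*\varepsilon N$ and $H^0f_*N$ have the same weight filtration for special $N$. Represent $\varepsilon N$ as in (2.3.1). Then $W_kH^0f_*\varepsilon N$ is the image of the first map in the exact sequence

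$$H^0f_*W_kN\to H^0f_*N\to H^0f_*(N/W_kN).$$

By (1.1b), the first term has weights $\le k$ and the last has weights $>k$. So this image is $W_kH^0f_*N$. ∎

## 4. Geometric Complexes

We recall the complex occurring in (0.2), and compute it in the normal crossing case.

**4.1.** Fix $X$, $D$ and $j:U\to X$. Let $\mathcal V$ be the additive category of proper morphisms $\pi:Y\to X$. Its morphisms are formal $A$-linear combinations of $X$-morphisms between connected components, and its direct sum is the disjoint union. A map of bounded complexes in $\mathcal V$ is a *quasi-isomorphism* if it induces an isomorphism on the total complexes $(R\pi_*A_{Y^\bullet})|_U$.

Call $Y$ *nonsingular* if it is smooth and, on each component, $E=\pi^{-1}(D)_{\mathrm{red}}$ is either a normal crossing divisor or the whole component. A *resolution* is a quasi-isomorphism whose source is a bounded complex of nonsingular objects.

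For nonsingular $Y$, discard the components lying over $D$, and let $j_Y$ be the inclusion of $Y\setminus E$. Consider Deligne's system formed by $\mathrm{DR}^{-1}(\Omega_Y^\bullet(\log E);F,W)$ and $(Rj_{Y*}A,\tau)$, made strictly functorial by Godement resolutions. The residue identifies its $\mathrm{Gr}^W_k$ with the direct image of a rank one variation of type $(k,k)$ on the normalization of the $k$-fold locus of $E$, shifted by $[-k]$ [6, II, 3.1]. So it is a mixed Hodge complex on $Y$. By (3.4), its direct image $\mathcal C(Y)$ is a mixed Hodge complex on $X$.

Taking total complexes, with the shifts of $W$ prescribed in (1.4), gives a contravariant dg functor $\mathcal C=\mathcal C_{X\langle D\rangle}$ on bounded nonsingular complexes. The underlying $A$-complex is $Rj_*j^*R\pi_*A_{Y^\bullet}$. So $\mathcal C$ takes quasi-isomorphisms to weak quasi-isomorphisms. If $b:X'\to X$ is proper and $Y^\bullet$ lies over $X'$, the construction gives

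$$\mathcal C_{X\langle D\rangle}(Y^\bullet)\cong b_*\,\mathcal C_{X'\langle b^{-1}D\rangle}(Y^\bullet).\tag{4.1.1}$$

**4.2. Lemma** (cf. [9, I, 2.6], [13, 3.2]). *Every bounded complex $Y^\bullet$ in $\mathcal V$ with terms of dimension $\le n$ has a resolution with terms of dimension $\le n$.*

*Proof.* We use induction on $n$, starting from the empty variety. Let $\varphi$ range over the finitely many morphisms occurring in the differential. Let $\Sigma^r$ be the finite set consisting of the irreducible components of $Y^r$ and the images $\varphi(S)$ with $S\in\Sigma^{r-1}$.

By descending induction on $r$, choose for each $S\in\Sigma^r$ a nonsingular modification $\tilde S\to S$ on which all the rational maps to the $\widetilde{\varphi(S)}$ are morphisms. These lifts are unique, and hence compatible with composition. So the $\tilde Y^r=\coprod_{S\in\Sigma^r}\tilde S$ form a complex mapping to $Y^\bullet$.

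By ascending induction on $r$, choose closed subsets $B^r\subset Y^r$ of dimension $<n$, mapped into each other by the $\varphi$, outside which $\tilde Y^r\to Y^r_{\mathrm{red}}$ is an isomorphism. Their inverse images $\tilde B^r$ also have dimension $<n$. By proper base change,

$$\mathrm{Cone}(\tilde B\to B\oplus\tilde Y)\to Y$$

is a quasi-isomorphism. By induction choose a resolution $B'\to B$, and then a resolution $B''$ of the homotopy fibre product $\mathrm{Cone}(\tilde B\oplus B'\to B)[-1]$. The map $B''\to\tilde B$ is a quasi-isomorphism, so $\mathrm{Cone}(B''\to B'\oplus\tilde Y)$ is a resolution of $Y$. ∎

It follows that nonsingular complexes and all bounded complexes have the same localization at the quasi-isomorphisms. So $\mathcal C$ extends uniquely to all bounded complexes in $\mathcal V$, as an exact functor of stable $\infty$-categories inverting quasi-isomorphisms.

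For a closed subset $Z\subset Y$, write $\mathcal C(Y,Z)$ for the value on $[Z\to Y]$, with $Y$ in degree $0$. By definition [13, 3.3],

$$\mathcal C(X,Z)=\mathrm{DR}^{-1}(\mathcal C^H_{X\langle D\rangle,Z}A),$$

and the complex in (0.2) is the case $Z=\emptyset$.

**4.3. Lemma.** *Let $Y$ be smooth of pure dimension $m$. Let $E+E'$ be a simple normal crossing divisor, where $E$ and $E'$ have no common component. Let $v:Y^\circ=Y\setminus(E\cup E')\to Y\setminus E$ and $j:Y\setminus E\to Y$ be the inclusions. Then*

$$\mathcal C_{Y\langle E\rangle}(Y,E')[m]\cong\varepsilon(j_*v_!A^H_{Y^\circ}[m]).$$

*Proof.* Both sides have underlying complex $Rj_*v_!A[m]$, which is perverse because $j$ and $v$ are affine [2, 4.1.3]. By (0.3), it is enough to compare their $H^0$ in $\mathrm{MHW}(Y)$. An endomorphism of $Rj_*v_!\mathbb C$ is determined by its restriction to $Y^\circ$. So it suffices to find, locally on $Y$, isomorphisms of the bifiltered $\mathcal D$-modules which are the identity on $Y^\circ$. These will glue, and will respect the $A$-structures.

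Resolve $[E'\to Y]$ by the Čech complex of the intersections of the components of $E'$. Locally, $(Y,E,E')$ is the étale pull-back of a product of copies of

$$(\mathbb A^1,\emptyset,\emptyset),\qquad(\mathbb A^1,\{0\},\emptyset),\qquad(\mathbb A^1,\emptyset,\{0\}).$$

The total complex of logarithmic forms, with $F$ and $W$, is the pull-back of the external product of the complexes of the factors. The same holds for the right-hand side by (1.1b). External products preserve bifiltered quasi-isomorphisms, as one sees on $\mathrm{Gr}^F\mathrm{Gr}^W$. So we are reduced to these three cases.

There the filtered complexes of forms are $[\mathcal O\to\Omega^1]$, $[\mathcal O\to\Omega^1(\log0)]$ and, up to filtered quasi-isomorphism, $[x\mathcal O\to\Omega^1]$. After applying $\mathrm{DR}^{-1}$ and shifting, they are filtered resolutions of

$$\mathcal D/\partial\mathcal D,\qquad\mathcal D/x\partial\mathcal D,\qquad\mathcal D/\partial x\mathcal D,$$

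with the order filtration starting at $F_{-1}$. These are the filtered modules of $A^H[1]$, $j_*A^H[1]$ and $v_!A^H[1]$ [12, 3.11].

On both sides, each $\mathrm{Gr}^W$ is concentrated in degree $0$, and the weights are $\{1\}$, $\{1,2\}$ and $\{0,1\}$ respectively. The last two modules have exactly one proper nonzero submodule, so the weight filtrations agree. ∎

## 5. Filtration by Affine Strata

Let $D,Z\subset X$ be closed, and let $v:V=U\setminus Z\to U$ and $j:U\to X$ be the inclusions. Put $N=j_*v_!A^H_V$. The next lemma reduces (0.2) to showing that $\mathcal C(X,Z)$ comes from some complex of mixed Hodge modules.

**5.1. Lemma.** *Let $M\in D^b\mathrm{MHM}(X)$ be isomorphic to $A^H_{V_0}$ on a dense open subset $V_0\subset V$. Then every isomorphism $\mathrm{rat}\,N\cong\mathrm{rat}\,M$ lifts uniquely to an isomorphism $N\cong M$.*

*Proof.* Suppose that such an isomorphism is given. The map $M\to j_*j^*M$ is invertible because $\mathrm{rat}$ is conservative. Also $H^i(V,M)=0$ for $i<0$. By adjunction,

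$$\mathrm{Hom}(N,M)=\mathrm{Hom}(A_V^H,M|_V)=\mathrm{Hom}_{\mathrm{MHS}}(A^H,H^0(V,M)).$$

In the same way, $\mathrm{Hom}(\mathrm{rat}\,N,\mathrm{rat}\,M)$ is the vector space underlying $H^0(V,M)$. This space consists of locally constant functions, so it injects into $H^0(V_0,M)$. Hence $H^0(V,M)$ has type $(0,0)$, and $\mathrm{rat}$ is bijective on $\mathrm{Hom}(N,M)$. The lift is an isomorphism by conservativity. ∎

**5.2. Theorem.** *There is a canonical isomorphism $\mathcal C(X,Z)\cong\varepsilon(j_*v_!A_V^H)$ in $D_H(X)$, inducing the identity on $Rj_*v_!A_V$.*

*Proof.* Put $K=\mathcal C(X,Z)$. Assume first that $D$ is empty or is the support of an effective Cartier divisor, so that $j$ is affine. Choose closed subsets

$$Z=X_{-1}\subset X_0\subset\dots\subset X_n=X,\qquad n=\dim X,$$

such that $S_i=X_i\setminus X_{i-1}$ is empty, or is smooth and affine of pure dimension $i$. They are found by descending induction, taking for $S_i$ a small affine open subset of $X_i\setminus Z$ which contains its generic points of dimension $i$. Filter $K$ by $G^iK=\mathcal C(X,X_{i-1})$ for $0\le i\le n+1$. Then $\mathrm{Gr}^i_GK=\mathcal C(X_i,X_{i-1})$.

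We show that this filtration is cellular. Let $s:S=S_i\setminus D\to U$ be the inclusion. Choose a desingularization $\pi:Y\to\overline S\subset X$, which is an isomorphism over $S$, such that $Y\setminus S$ is a simple normal crossing divisor. Let $E=\pi^{-1}(D)_{\mathrm{red}}$, and let $E'$ be the union of the other components of $Y\setminus S$. The map $[E'\to Y]\to[X_{i-1}\to X_i]$ is a quasi-isomorphism, since over $U$ both complexes compute $s_!A_S$. By (4.1.1), (4.3) and (3.4),

$$(\mathrm{Gr}^i_GK)[i]\cong\pi_*\mathcal C_{Y\langle E\rangle}(Y,E')[i]\cong\varepsilon(M^i),\qquad M^i=j_*s_!A^H_S[i].$$

Since $s$ and $j$ are affine immersions, $M^i$ is a mixed Hodge module. So $K$ is cellular, and (3.3.1) gives a complex $M$ with terms $M^i$ and an isomorphism $\varphi:\varepsilon M\cong K$. Near a generic point of $V$ only one stratum is present. So $M$ is isomorphic to the constant object on a dense open subset of $V$.

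The pair $(M,\varphi)$ is independent of the chain $(X_i)$, up to isomorphism in $D^b\mathrm{MHM}(X)$. Indeed, the construction shows that any two chains are contained termwise in a third. An inclusion $X_i\subset X'_i$ gives a map of cellular objects which is the identity on $K$. This yields a chain map $\psi:M'\to M$ with $\varphi\circ\varepsilon\psi=\varphi'$, and $\psi$ is a quasi-isomorphism because $\varepsilon\psi$ is invertible.

For general $D$, let $b:\tilde X\to X$ be the blow-up along $D$, which is an isomorphism over $U$. Let $\varepsilon\tilde M\cong\tilde K$ be the isomorphism just obtained for $(\tilde X,b^{-1}D,b^{-1}Z)$. By (4.1.1) and (3.4),

$$K\cong b_*\tilde K\cong\varepsilon(b_*\tilde M).$$

So we again have a pair $(M,\varphi)$ with the same properties, where $M=b_*\tilde M$.

Finally, $\varphi$ identifies $\mathrm{rat}\,M$ with $K_A=Rj_*v_!A_V=\mathrm{rat}\,N$. By (5.1), this identification lifts uniquely to $\theta:N\cong M$. Then $\varphi\circ\varepsilon\theta:\varepsilon N\cong K$ is the required isomorphism. By the uniqueness of $\theta$, it depends only on the isomorphism class of $(M,\varphi)$, and hence on no choice. ∎

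Theorem (0.2) is the case $Z=\emptyset$.
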